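\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SST}{SST}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rc}{\mathsf{r}}
\numberwithin{equation}{section}

\begin{document}
\title{Combinatorial energy functions at arbitrary levels}
\author{Claude}
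\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the energy function of Kwon and Park from tuples of parabolically semistandard tableaux of level one to tuples of arbitrary levels whose shapes, not necessarily rectangular, concatenate to a dominant weight. The resulting graded multiplicities are the parabolic Kostka polynomials. The construction describes catabolizable tableaux by Gelfand--Tsetlin patterns inside rigged configurations, and it also gives a fermionic formula for these polynomials.
\end{abstract}

\maketitle

\section{Introduction}
The Kostka--Foulkes polynomial $K_{\lambda\mu}(q)$ counts semistandard tableaux by the charge of Lascoux and Sch\"utzenberger \cite{LS}. Nakayashiki and Yamada \cite{NY} identified the charge with the energy function on a tensor product of row or column crystals of affine type $A$. Thus $K_{\lambda\mu}(q)$ is a graded multiplicity for a grading defined on the tensor product itself.

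Kwon and Park \cite{KP} carried this over to the Howe dual pairs $(\g,\gl_n)$, where $\g$ is the general linear Lie superalgebra attached to two graded alphabets $\A$ and $\B$. The irreducible $\g$-modules $L_\g(\lambda)$ of level $n$ in this duality are indexed by generalized partitions $\lambda\in\Z_+^n$. The character $S^{\A/\B}_\lambda$ of $L_\g(\lambda)$ enumerates a set $\SST_{\A/\B}(\lambda)$ of parabolically semistandard tableaux \cite{K08}. The main theorem of \cite{KP} gives a statistic $\sD$ on $n$-tuples of such tableaux of \emph{level one}, whose generating function is $\sum_\lambda K_{\lambda\mu}(q)S^{\A/\B}_\lambda$.

This paper removes the restriction to level one. Cut $\mu\in\Z_+^n$ into consecutive blocks $\mu^1,\dots,\mu^r$ of lengths $\eta=(\eta_1,\dots,\eta_r)$, and consider
\begin{equation}\label{Eq:tensor}
L_\g(\mu^1)\otimes\cdots\otimes L_\g(\mu^r).
\end{equation}
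Its multiplicities are Littlewood--Richardson numbers. Their natural $q$-analogues are the parabolic Kostka polynomials $K^\eta_{\lambda\mu}(q)$ of Broer \cite{Br} and Shimozono--Weyman \cite{SW}.

When every block is a rectangle, these polynomials are well understood. They count Littlewood--Richardson tableaux by the energy of Kirillov--Reshetikhin crystals \cite{ScW,S1,S3}, and they have a fermionic formula \cite{KS,KSS}. See \cite{KO} for such crystals in the super case, and \cite{CKL,GILL} for recent work in other Lie types. For general blocks, Blasiak, Morse and Pun \cite{BMP} proved the conjecture of \cite{SW} that $K^\eta_{\lambda\mu}(q)$ counts \emph{catabolizable} tableaux by charge, and Kato \cite{Ka} proved the underlying cohomology vanishing. These results do not say which element of the tensor product has which degree. We know of no earlier energy function, and no earlier fermionic formula, for general blocks.

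Our main result is an explicit statistic $\sD_\eta$ on $\SST_{\A/\B}(\mu^1)\times\cdots\times\SST_{\A/\B}(\mu^r)$ such that
\begin{equation}\label{Eq:main}
\sum_{\mathbf T}q^{-\sD_\eta(\mathbf T)}\,{\bf x}_{\A/\B}^{\mathbf T}
=\sum_{\lambda\in\Z_+^n}K^\eta_{\lambda\mu}(q)\,S^{\A/\B}_\lambda
\end{equation}
for all $\A$, $\B$, $\eta$ and $\mu\in\Z_+^n$ (Theorem \ref{Thm:gradedchar}). It depends only on the recording tableau of $\mathbf T$, and it equals $\sD$ when $\eta=(1^n)$. The result is new already for $\g=\gl_\ell$. It comes from an explicit bijection between Littlewood--Richardson tableaux and catabolizable tableaux (Theorem \ref{Thm:Theta}). We also obtain a positive fermionic formula for every $K^\eta_{\lambda\mu}(q)$ with $\mu$ dominant (Corollary \ref{Cor:fermionic}).

The key fact is that a tableau is catabolizable exactly when its rigged configuration contains, for each block, a Gelfand--Tsetlin pattern of strings with rigging zero. The Littlewood--Richardson condition on the last block asks instead for a pattern of singular strings. Different blocks use ranges of string lengths that meet at most in endpoints, so we can pass from one condition to the other block by block. For rectangles the patterns are constant, and the idea goes back to the embeddings of \cite{ScW,S2} and their description by rigged configurations in \cite{KSS}. Our proof uses the theorems of \cite{BMP} and \cite{KSS} and does not reprove them.

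Two further extensions are impossible. Outside the dominant chamber, $K^\eta_{\lambda\mu}(q)$ has negative coefficients (Proposition \ref{Prop:dominant}). Inside it, no sum of local energies of the form used in \cite{KP} can replace $\sD_\eta$ (Proposition \ref{Prop:nonlocal}).

Section 2 collects the background on tableaux and on $K^\eta_{\lambda\mu}(q)$. Section 3 studies patterns in rigged configurations. Section 4 defines $\sD_\eta$ and proves the results stated above.

\section{Parabolically semistandard tableaux}

\subsection{Semistandard tableaux}
We refer to \cite{Fu,LLT} for the facts in this subsection. Let $\SST_{[n]}(\lambda)_\gamma$ be the set of semistandard tableaux of shape $\lambda$ and weight $\gamma$ with letters in $[n]=\{1,\dots,n\}$. We write $T|_I$ for the part of $T$ with letters in an interval $I$, and $H^\xi$ for the tableau of shape and weight $\xi$. The product $T\cdot T'$ of two possibly skew tableaux is the insertion tableau of the concatenation of their row words.

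Let $\widetilde e_j$ be the crystal operators, and let $S_w$ $(w\in\mathfrak S_n)$ be the Lascoux--Sch\"utzenberger action on words and tableaux. It respects Knuth equivalence and reading words. If $w$ permutes an interval $I$, then $S_w$ only changes letters of $I$ into letters of $I$. It also commutes with rotation: if $S_w(uv)=u'v'$ with $u$ and $u'$ of the same length, then $S_w(vu)=v'u'$.

Evacuation $\ev$ is an involution which preserves the shape and reverses the weight. The shape of $\ev(T)|_{[k]}$ is that of the rectification of $T|_{[n-k+1,n]}$. Conjugation by $\ev$ turns deletion of the rightmost $n$ into deletion of the leftmost $1$ followed by rectification.

Let $\Z_+^n$ be the set of weakly decreasing sequences of $n$ integers. For $\lambda\in\Z_+^n$, the crystal $\SST_{[n]}(\lambda)$ of rational tableaux is isomorphic to $\SST_{[n]}(\lambda+(d^n))$, up to a shift of weight, whenever $\lambda_n+d\geq0$. The charge is defined through this isomorphism and does not depend on $d$ \cite[Section 3]{KP}.

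\subsection{The energy function at level one}
Let $\A$ and $\B$ be disjoint countable $\Z_2$-graded totally ordered sets. An $\A$-semistandard tableau has weakly increasing rows and columns, with no even letter repeated in a column and no odd letter repeated in a row. An element $T=(T^+,T^-)$ of $\SST_{\A/\B}(\lambda)$, for $\lambda\in\Z_+^n$, consists of an $\A$-semistandard tableau of shape $(\lambda+(d^n))/\zeta$ and a $\B$-semistandard tableau of shape $(d^n)/\zeta$, for some $d$ and $\zeta$. We call $n$ its level. Put
\[
{\bf x}_{\A/\B}^T={\bf x}_\A^{T^+}\big({\bf x}_\B^{T^-}\big)^{-1},\qquad
S^{\A/\B}_\lambda=\sum_{T\in\SST_{\A/\B}(\lambda)}{\bf x}_{\A/\B}^T .
\]
The monomial of a tuple is the product of the monomials of its entries.

Let $\F^n$ be the set of $n$-tuples of tableaux of level one. In \cite[Section 4.2]{KP} it is made into a $\gl_n$-crystal. The weight of a tuple is its sequence of shapes, and $\widetilde e_j$ reads and changes only the entries $j$ and $j+1$. The energy function of \cite{KP} is
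\begin{equation}\label{Eq:D}
\sD=\sum_{1\leq i<j\leq n}\sH_i\circ\varsigma_{i+1}\circ\cdots\circ\varsigma_{j-1},
\end{equation}
where $\sH_i=-\min\{\varepsilon_i,\varphi_i\}$ and $\varsigma_i$ is the $i$th simple reflection of this crystal.

\begin{thm}[{\cite[Theorem 4.1]{K08}, \cite[Theorems 4.3 and 4.8]{KP}}]\label{Thm:KP}
The RSK correspondence
\[
\kappa:\F^n\longrightarrow\bigsqcup_{\lambda\in\Z_+^n}\SST_{\A/\B}(\lambda)\times\SST_{[n]}(\lambda),\qquad \mathbf T\mapsto(P_{\mathbf T},Q_{\mathbf T}),
\]
is an isomorphism of $\gl_n$-crystals, where the crystal operators act on the second factor. It satisfies ${\bf x}_{\A/\B}^{\mathbf T}={\bf x}_{\A/\B}^{P_{\mathbf T}}$ and $\sD(\mathbf T)=-\charge(Q_{\mathbf T})$.
\end{thm}

\subsection{Parabolic Kostka polynomials}
Let $\eta=(\eta_1,\dots,\eta_r)$ be a composition of $n$. It cuts $[n]$ into consecutive intervals, called blocks, and it cuts $\mu\in\Z^n$ into $\mu^1,\dots,\mu^r$. Let $\rho=(n-1,\dots,0)$. For $\lambda\in\Z_+^n$, put
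\[
K^\eta_{\lambda\mu}(q)=\sum_{w\in\mathfrak S_n}\mathrm{sgn}(w)\,\big[x^{w(\lambda+\rho)-\mu-\rho}\big]\prod(1-qx_i/x_j)^{-1},
\]
where the product is over the pairs $i<j$ in different blocks. This polynomial is unchanged when $(d^n)$ is added to both $\lambda$ and $\mu$.

Let $\LR(\lambda;\mu,\eta)$ be the set of $T\in\SST_{[n]}(\lambda)_\mu$ such that $\widetilde e_jT=0$ whenever $j$ and $j+1$ lie in the same block. If every $\mu^i$ is weakly decreasing, Kostant's branching formula gives
\begin{equation}\label{Eq:q=1}
K^\eta_{\lambda\mu}(1)=|\LR(\lambda;\mu,\eta)|.
\end{equation}

Now let $\lambda$ and $\mu$ be partitions with $\mu_n>0$, and put $k=\eta_1$. Suppose that $T\in\SST_{[n]}(\lambda)_\mu$ satisfies $T|_{[k]}=H^{\mu^1}$. Let $T_{\rm N}$ and $T_{\rm S}$ be the parts of $T|_{[k+1,n]}$ in the first $k$ rows and below them. Let $\mathrm{cat}(T)$ be $T_{\rm N}\cdot T_{\rm S}$ with $k$ subtracted from every letter. Following \cite{SW}, a tableau $T$ is \emph{catabolizable} if $T|_{[k]}=H^{\mu^1}$ and either $r=1$ or $\mathrm{cat}(T)$ is catabolizable for $(\mu^2,\dots,\mu^r)$. Let $\Cat(\lambda;\mu,\eta)$ be the set of these tableaux. The next statement is the Shimozono--Weyman conjecture, which is the parabolic case of \cite[Theorem 2.18]{BMP}.

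\begin{thm}[\cite{BMP}]\label{Thm:BMP}
We have $K^\eta_{\lambda\mu}(q)=\sum_{T\in\Cat(\lambda;\mu,\eta)}q^{\charge(T)}$.
\end{thm}

\section{Rigged configurations and charge statistic}

\subsection{Rigged configurations}
Let $\lambda$ be a partition and $\gamma$ a sequence of positive integers with $|\gamma|=|\lambda|$. Consider a sequence $\nu=(\nu^{(1)},\nu^{(2)},\dots)$ of partitions with $|\nu^{(a)}|=\sum_{i>a}\lambda_i$, and put $\nu^{(0)}=\gamma$. The parts of $\nu^{(a)}$ are called \emph{strings of level $a$}. Let $m^{(a)}_y$ be the number of those of length $y$. The vacancy numbers are
\[
p^{(a)}(y)=\sum_{x\geq1}\min\{x,y\}\big(m^{(a-1)}_x-2m^{(a)}_x+m^{(a+1)}_x\big)\qquad(a\geq1,\ y\geq0).
\]
For $y\geq1$ they satisfy
\begin{equation}\label{Eq:second}
p^{(a)}(y-1)-2p^{(a)}(y)+p^{(a)}(y+1)=2m^{(a)}_y-m^{(a-1)}_y-m^{(a+1)}_y .
\end{equation}

We call $\nu$ \emph{admissible} if all vacancy numbers are non-negative. A \emph{rigged configuration} is an admissible $\nu$ in which every string of level $a\geq1$ and length $y$ carries an integer $0\leq J\leq p^{(a)}(y)$, its rigging. Strings of the same level and length are unordered. A string is a \emph{zero string} if $J=0$, and it is \emph{singular} if $J=p^{(a)}(y)$. The set $\RC(\lambda,\gamma)$ of rigged configurations does not depend on the order of the parts of $\gamma$. Let $\theta$ be the involution that replaces every $J$ by $p^{(a)}(y)-J$. Put
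\[
c(\nu)=\sum_{a,y\geq1}\binom{\alpha^{(a-1)}_y-\alpha^{(a)}_y}{2},\qquad \alpha^{(a)}_y=\sum_{x\geq y}m^{(a)}_x .
\]

We next recall the map $\delta$ of Kirillov and Reshetikhin. Let $\ell_0$ be the last part of $\gamma$. For $a=1,2,\dots$, \emph{select} a shortest singular string of level $a$ and length at least $\ell_{a-1}$, and let $\ell_a$ be its length. If there is none, stop and put $\ell_b=\infty$ for all $b\geq a$. Then shorten the last part of $\gamma$ and all selected strings by one, discarding those of length $0$. Make the selected strings singular again, and keep all other riggings. The new vacancy numbers are
\begin{equation}\label{Eq:change}
\widetilde p^{(a)}(y)=p^{(a)}(y)-[\ell_{a-1}\leq y<\ell_a]+[\ell_a\leq y<\ell_{a+1}],
\end{equation}
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

\begin{thm}[{\cite{KR}; \cite[Sections 4, 5, 8 and 9]{KSS}}]\label{Thm:KR}
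There are bijections $\phi$ from the tableaux of shape $\lambda$ and weight $\gamma$ to $\RC(\lambda,\gamma)$ under which deletion of the rightmost occurrence of the largest letter corresponds to $\delta$. They satisfy
\begin{itemize}
\item[(1)] $\phi(S_wT)=\phi(T)$;
\item[(2)] $\phi(\ev(T))=\theta\phi(T)$;
\item[(3)] $\charge(T)=c(\nu)+(\text{sum of the riggings})$, where $\nu$ underlies $\phi(T)$.
\end{itemize}
\end{thm}

\subsection{Patterns}
For the rest of this section, $\mu$ is a partition with $n$ positive parts and $\eta$ is a composition of $n$. A \emph{cell} is a pair $(i,j)$ with $i\leq j$ in the same block. It lies on \emph{diagonal} $j-i$. A \emph{$(\mu,\eta)$-pattern} is an array $G=(g_{ij})$ of integers on the cells such that
\[
g_{ii}=\mu_i,\qquad g_{i,j-1}\geq g_{ij}\geq g_{i+1,j}\quad(i<j).
\]
Thus $G$ consists of one Gelfand--Tsetlin pattern with top row $\mu^i$ for each $i$. For a single block $\xi$ we speak of a $\xi$-pattern.

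Say that $(i,j)$ \emph{precedes} $(i',j')$ if $i+j<i'+j'$. We shall use two observations.
\begin{itemize}
\item[(P1)] If a cell precedes another cell on the same or an adjacent diagonal, then its entry is at least as large. For cells in different blocks this holds because $\mu$ is a partition.
\item[(P2)] Between two cells of diagonal $a\geq1$ there are at least two cells of the diagonals $a\pm1$. For consecutive cells $(i,j)$ and $(i',j')$, take $(i+1,j)$ and $(i,j+1)$ if they lie in one block, and $(i+1,j)$ and $(i',j'-1)$ otherwise.
\end{itemize}

Let $\rc\in\RC(\lambda,\gamma)$, where $\gamma$ contains the parts of $\mu$ and possibly others. We call $G$ a \emph{zero pattern} of $\rc$ if, for every $a\geq1$, the entries of diagonal $a$ are the lengths of distinct zero strings of level $a$. We say that $G$ \emph{uses} these strings, and that it uses the parts of $\mu$ at level $0$. \emph{Singular patterns} are defined in the same way with singular strings. For $\gamma=\mu$, put
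\[
\Pat(\lambda;\mu,\eta)=\{\,T\in\SST_{[n]}(\lambda)_\mu\mid \phi(T)\text{ has a zero $(\mu,\eta)$-pattern}\,\}.
\]

\begin{lem}\label{Lem:min}
If $\rc$ has a zero pattern, then it has an entrywise smallest one. A zero pattern $G$ is the smallest if and only if, for every cell $(i,j)$ with $i<j$, no unused zero string of level $j-i$ has a length $y$ with
\begin{equation}\label{Eq:gap}
\max\{g_{i+1,j},\,g_{i,j+1}\}\leq y<g_{ij}.
\end{equation}
Here $g_{i,j+1}$ is omitted if $(i,j+1)$ is not a cell. The same holds for singular patterns.
\end{lem}
\pf The entrywise minimum of two patterns is a pattern. By (P1), a value occurs on one of its diagonals no more often than it does in one of the two given patterns. This proves the first assertion.

An unused zero string satisfying \eqref{Eq:gap} allows us to lower $g_{ij}$ to $y$. Conversely, let $G'\leq G$ be a different zero pattern. Choose a cell with $y=g'_{ij}<g_{ij}$ and $i+j$ maximal. Then \eqref{Eq:gap} holds. The cells of the same diagonal where $G$ has entry $y$ come after $(i,j)$, so $G'$ also has entry $y$ there. Hence $G'$ uses more zero strings of level $j-i$ and length $y$ than $G$ does. \qed\vskip 2mm

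In particular, the smallest pattern is found greedily, by filling the cells in order of decreasing $i+j$.

\subsection{Removing the largest letter}
Let $G$ be a zero pattern of $\rc$, and let $y$ be an entry of diagonal $a\geq1$. Let $c^+$ and $c^-$ be the first and the last cell of this diagonal with entry $y$. Among the cells of the diagonals $a\pm1$ with entry $y$, let $u$ be the number that precede $c^+$, and let $d$ be the number that follow $c^-$. Let $e$ be the number of unused strings of levels $a\pm1$ and length $y$. We call $(a,y)$ \emph{tight} if $p^{(a)}(y)=0$ and $G$ uses all strings of level $a$ and length $y$.

\begin{lem}\label{Lem:slack}
Let $(a,y)$ be tight, and write $p=p^{(a)}$.
\begin{itemize}
\item[(1)] If $G$ is maximal among the zero patterns, then $p(y-1)+d+e\leq1$.
\item[(2)] If $G$ is the smallest zero pattern, then $p(y+1)+u+e\leq1$.
\end{itemize}
\end{lem}
\pf By (P1) and (P2), we have $m^{(a-1)}_y+m^{(a+1)}_y\geq2(m^{(a)}_y-1)+u+d+e$. So \eqref{Eq:second} gives, for any zero pattern and any tight pair,
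\begin{equation}\label{Eq:slack}
p(y-1)+p(y+1)+u+d+e\leq2 .
\end{equation}

For (1), it suffices to show that no tight pair $(a,y)$ has $p(y+1)=u=0$. Suppose one does, and take $y$ as large as possible. Write $c^+=(i,j)$. Since $u=0$, we have $g_{i,j-1}>y$. So there is a least $y'>y$ which is the length of a string of level $a-1$, $a$ or $a+1$. By \eqref{Eq:second}, $p$ is affine on $[y,y']$, and hence it vanishes there. Since $p(y'+1)\geq0$, equation \eqref{Eq:second} at $y'$ forces $m^{(a)}_{y'}>0$. All these strings are zero strings, because $p(y')=0$.

If one of them were unused, we could raise the entry of $c^+$ to $y'$, contrary to maximality. Hence $(a,y')$ is tight. By (P2), at least two cells of the diagonals $a\pm1$ lie between $c^+$ and the last cell of diagonal $a$ with entry $y'$. Their entries are at most $y'$, and they exceed $y$ because $u=0$. So they equal $y'$, and $d\geq2$ for the pair $(a,y')$. By \eqref{Eq:slack}, this pair has $p(y'+1)=u=0$. This contradicts the choice of $y$.

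For (2), suppose that a tight pair has $p(y-1)=d=0$, and take $y$ as small as possible. If $c^-=(i,j)$, then $1\leq g_{i+1,j}<y$. Let $y'$ be the greatest length below $y$ at the three levels. As before, $p$ vanishes on $[y',y]$, and $p(y'-1)\geq0$ forces $m^{(a)}_{y'}>0$. Since the entry of $c^-$ cannot be lowered, $(a,y')$ is tight. It has $u\geq2$, and hence $p(y'-1)=d=0$ by \eqref{Eq:slack}. This is again a contradiction. \qed

\begin{prop}\label{Prop:delta}
Suppose that $\gamma$ begins with $\mu$ and has more than $n$ parts. Then $\rc\in\RC(\lambda,\gamma)$ has a zero $(\mu,\eta)$-pattern if and only if $\delta(\rc)$ has one.
\end{prop}
\pf Let $G$ be a maximal zero pattern of $\rc$. Call a level $a\geq1$ \emph{critical} if $\ell_a<\infty$ and $G$ uses all strings of level $a$ and length $\ell_a$. In that case the selected string is both zero and singular, so $(a,\ell_a)$ is tight. We write $c^-_a$ for its cell $c^-$. If $a$ is not critical, diagonal $a$ can be realized without the selected string, and so it can still be realized in $\delta(\rc)$.

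We claim that the following holds for every critical $a$, where $y=\ell_a$.
\begin{itemize}
\item[(i)] $\widetilde p^{(a)}(y-1)=0$.
\item[(ii)] If a cell of the diagonals $a\pm1$ follows $c^-_a$ and has entry $y$, then $a-1$ is critical, $\ell_{a-1}=y$, and the cell is $c^-_{a-1}$.
\end{itemize}
We use induction on $a$. By \eqref{Eq:change} we have $\widetilde p^{(a)}(y-1)=p^{(a)}(y-1)-[\ell_{a-1}<y]$, and Lemma \ref{Lem:slack}(1) gives $p^{(a)}(y-1)+d+e\leq1$. There are three cases.
\begin{itemize}
\item If $\ell_{a-1}<y$, then $p^{(a)}(y-1)\geq1$. Hence $p^{(a)}(y-1)=1$ and $d=0$.
\item Suppose that $\ell_{a-1}=y$ and $a-1$ is not critical. Then some string of level $a-1$ and length $y$ is unused; for $a=1$ it is the last part of $\gamma$. Hence $e\geq1$ and $p^{(a)}(y-1)=d=0$.
\item Suppose that $\ell_{a-1}=y$ and $a-1$ is critical. By (ii) for $a-1$, the cell $c^-_a$ does not follow $c^-_{a-1}$, so it precedes it. Hence $d=1$ and $p^{(a)}(y-1)=0$.
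\end{itemize}
Both (i) and (ii) follow in each case. Now lower the entry of $c^-_a$ by one for every critical $a$. The result is a pattern by (ii), and in particular its entries are positive. It is a zero pattern of $\delta(\rc)$, since by (i) the shortened string is a zero string at each critical level.

Conversely, let $G$ be the smallest zero pattern of $\delta(\rc)$. Now call $a\geq1$ critical if $1<\ell_a<\infty$ and $G$ uses all strings of level $a$ and length $y=\ell_a-1$. Then $(a,y)$ is tight in $\delta(\rc)$, and we write $c^+_a$ for its cell $c^+$. By \eqref{Eq:change} and Lemma \ref{Lem:slack}(2),
\[
p^{(a)}(\ell_a)=\widetilde p^{(a)}(y+1)-[\ell_a<\ell_{a+1}],\qquad \widetilde p^{(a)}(y+1)+u+e\leq1 .
\]
We show by descending induction that $p^{(a)}(\ell_a)=0$, and that the only cell which can be counted by $u$ is $c^+_{a+1}$, with $a+1$ critical and $\ell_{a+1}=\ell_a$. If $\ell_a<\ell_{a+1}$, then $\widetilde p^{(a)}(y+1)=1$ and $u=0$. If $\ell_a=\ell_{a+1}$ and $a+1$ is not critical, then $e\geq1$, so $\widetilde p^{(a)}(y+1)=u=0$. If $\ell_a=\ell_{a+1}$ and $a+1$ is critical, then $c^+_{a+1}$ precedes $c^+_a$ by induction, so $u=1$ and $\widetilde p^{(a)}(y+1)=0$. Therefore raising the entry of $c^+_a$ by one for every critical $a$ gives a zero pattern of $\rc$. \qed

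\begin{cor}\label{Cor:ends}
Let $T$ be a tableau of weight $\gamma$, and let $\xi$ be a partition with $k$ positive parts.
\begin{itemize}
\item[(1)] If $\gamma$ begins with $\mu$, then $\phi(T)$ has a zero $(\mu,\eta)$-pattern if and only if $\phi(T|_{[n]})$ has one.
\item[(2)] If $\gamma$ begins with $\xi$, then $\phi(T)$ has a zero $\xi$-pattern if and only if $T|_{[k]}=H^\xi$.
\item[(3)] If $\gamma$ ends with $\xi$, then $\phi(T)$ has a singular $\xi$-pattern if and only if $\widetilde e_jT=0$ whenever $j$ and $j+1$ are among the last $k$ letters.
\end{itemize}
\end{cor}
\pf Part (1) follows by iterating Proposition \ref{Prop:delta}.

For (2), we may assume by (1) that $\gamma=\xi$. Let $\lambda$ be the shape of $T$. A zero pattern gives $\sum_{i>a}\lambda_i=|\nu^{(a)}|\geq\sum_{i>a}\xi_i$ for all $a$. Since $\lambda$ dominates $\xi$, this forces $\lambda=\xi$. Conversely, the unique element of $\RC(\xi,\xi)$ has $\nu^{(a)}=(\xi_{a+1},\dots,\xi_k)$ with all riggings $0$, and $g_{ij}=\xi_j$ is a zero pattern.

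The crystal condition in (3) says that the last $k$ letters of $T$ rectify to the shape $\xi$. Equivalently, $(S_w\ev(T))|_{[k]}=H^\xi$, where $w$ reverses $[k]$. Now apply (2), noting that $\phi(S_w\ev(T))=\theta\phi(T)$. \qed

\subsection{Catabolism}
Assume that $r\geq2$, and put $k=\eta_1$. For $T$ of weight $\mu$ and $i\leq k$ with $\mu_i>\mu_{i+1}$, define $\partial_iT$ as follows. Apply $S_w$, where $w$ exchanges $1$ and $i$. Delete the leftmost $1$ and rectify. Then apply $S_w$ again. The weight of $\partial_iT$ is the partition $\mu-\epsilon_i$.

\begin{lem}\label{Lem:left}
If $\phi(T)$ has a zero $(\mu,\eta)$-pattern, then $\phi(\partial_iT)$ has a zero $(\mu-\epsilon_i,\eta)$-pattern.
\end{lem}
\pf By Theorem \ref{Thm:KR}, we have $\phi(\partial_iT)=\theta\delta\theta\phi(T)$, where $\delta$ starts from $\ell_0=\mu_i$. So at level $a$ a shortest \emph{zero} string of length $\ell_a\geq\ell_{a-1}$ is selected, and it becomes a zero string of length $\ell_a-1$. By \eqref{Eq:change}, any other zero string of level $a$ remains a zero string unless its length lies in $[\ell_a,\ell_{a+1})$.

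Let $G$ be a zero pattern of $\phi(T)$. Its entries outside the first block are less than $\ell_0$, so their strings are not affected. In the first block write $g^a_h=g_{h,h+a}$, so that $g^a_h\geq g^{a+1}_h\geq g^a_{h+1}$. Let $h_a$ be the number of entries $g^a_h\geq\ell_a$. Then $h_0=i$. No zero string of level $a+1$ has its length in $[\ell_a,\ell_{a+1})$. Hence $h_{a+1}$ is also the number of entries $g^{a+1}_h\geq\ell_a$, and $h_{a+1}\in\{h_a,h_a-1\}$.

For each $a$ with $h=h_a\geq1$, replace $g^a_h$ by $\ell_a-1$ if $h_{a+1}=h-1$ or $g^a_h=\ell_a$. At level $0$ this replaces $\mu_i$ by $\mu_i-1$. Entries only decrease, so to see that the result is a pattern we compare a replaced entry with its two lower bounds, when they exist.
\begin{itemize}
\item If $h_{a+1}=h-1$, then $g^{a+1}_h<\ell_a$. Otherwise $\ell_a=g^a_h\geq g^{a+1}_h\geq\ell_{a+1}\geq\ell_a$, so $g^{a+1}_h$ is also replaced by $\ell_a-1$.
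\item If $h_{a-1}=h$, then $g^{a-1}_{h+1}<\ell_{a-1}\leq\ell_a$. Otherwise $h_{a-1}=h+1$, and $g^{a-1}_{h+1}$ is replaced by $\ell_{a-1}-1\leq\ell_a-1$.
\end{itemize}

We realize a replaced entry by the shortened string. If $G$ uses a string of level $a$ and length $\ell_a$, then $g^a_{h_a}=\ell_a$ is replaced, so the entries that are kept can be realized by unselected strings. A kept entry $g^a_h$ either is less than $\ell_a$, or has $h\leq h_{a+1}$ and hence is at least $\ell_{a+1}$. In both cases its string remains a zero string. \qed\vskip 2mm

The next lemma says that moving very long rows to the end performs catabolism. It is a tableau analogue of the factorization of combinatorial $R$-matrices in \cite{HKT}. For $T$ with $T|_{[k]}=H^{\mu^1}$, let $T^{(N)}$ be obtained by putting $N$ more letters $i$ at the start of row $i$, for each $i\leq k$. This is a semistandard tableau of weight $\mu+(N^k)$.

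\begin{lem}\label{Lem:long}
Let $N>|\mu|$, and let $w$ move the first $k$ coordinates to the end, preserving the order within both groups. Then $(S_wT^{(N)})|_{[n-k]}=\mathrm{cat}(T)$.
\end{lem}
\pf Write the column word of $T^{(N)}$ as $uv$, where $u$ comes from the first $N$ columns. Then $u$ is Knuth equivalent to $T_{\rm S}\cdot H^{(N^k)}$, and $v$ is the word of the first $k$ rows of $T$. Write $S_w(uv)=u'v'$ accordingly. The tableau $(S_wT^{(N)})|_{[n-k]}$ has fewer than $N$ boxes, so $v'$ has no letter in $[n-k]$. Since $S_w(vu)=v'u'$, we get
\[
(S_wT^{(N)})|_{[n-k]}=(S_wV)|_{[n-k]},\qquad V=v\cdot T_{\rm S}\cdot H^{(N^k)}.
\]

A weakly increasing subword of this product contains at most $N$ letters of the last factor, and none if it contains a letter greater than $k$. So $k$ disjoint such subwords, one of which contains a letter greater than $k$, have total length at most $(k-1)N+|\mu|<kN$. By Greene's theorem, the first $k$ rows of $V$ consist exactly of the letters in $[k]$. The remaining rows form $V|_{[k+1,n]}$, which is $T_{\rm N}\cdot T_{\rm S}$.

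Fix $j\leq n-k$, and let $\zeta$ be the shape of $\mathrm{cat}(T)|_{[j]}$. Factor $w=w''w'$, where $w'$ moves the first $k$ coordinates past the next $j$, and $w''$ permutes only the coordinates after the $j$th. Then $(S_wV)|_{[j]}$ arises from $S_{w'}(V|_{[k+j]})$ by deleting the letters $j+1,\dots,j+k$. The latter tableau has shape $(\mu^1+(N^k),\zeta)$, and each column loses at most $k$ boxes. So the remaining shape contains $\zeta$. It has size $|\zeta|$, and hence equals $\zeta$. These shapes, for all $j$, determine the tableau. \qed

\begin{prop}\label{Prop:CatPat}
For all $r\geq1$, we have $\Cat(\lambda;\mu,\eta)\subset\Pat(\lambda;\mu,\eta)$.
\end{prop}
\pf The case $r=1$ is Corollary \ref{Cor:ends}(2). Let $r\geq2$, let $T$ be catabolizable, and take $N>|\mu|$. By induction, $\phi(\mathrm{cat}(T))$ has a zero pattern for the blocks $\mu^2,\dots,\mu^r$. By Lemma \ref{Lem:long} and Corollary \ref{Cor:ends}(1), so does $\phi(S_wT^{(N)})=\phi(T^{(N)})$. The latter also has a zero $(\mu^1+(N^k))$-pattern, by Corollary \ref{Cor:ends}(2). The two patterns use strings of different lengths, so together they form a zero $(\mu+(N^k),\eta)$-pattern.

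It remains to pass from $T^{(M)}$ to $T^{(M-1)}$ for $M=N,\dots,1$. Apply $\partial_k,\partial_{k-1},\dots,\partial_1$ to $T^{(M)}$ in this order. Each step is defined and preserves the existence of a zero pattern, by Lemma \ref{Lem:left}. By Corollary \ref{Cor:ends}(2), the letters in $[k]$ form a tableau $H^\xi$ after each step. Therefore $\partial_i$ acts on the letters greater than $k$ by a jeu de taquin slide into the last box of row $i$ of the previous $H^\xi$.

This slide is horizontal. Indeed, the horizontal slide gives $T$ with its rows $1,\dots,i-1$ shifted by $M$ and its rows $i,\dots,k$ shifted by $M-1$, and this tableau is semistandard. Hence $\partial_1\cdots\partial_kT^{(M)}=T^{(M-1)}$. \qed

\section{A combinatorial energy function}

\subsection{Definition and main results}
Let $\xi$ be a partition with $k$ positive parts. Suppose that $\rc$ has a singular $\xi$-pattern, and let $G$ be the smallest one. Define $\tau_\xi(\rc)$ by changing the riggings at the levels $1\leq a<k$ as follows.
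\begin{itemize}
\item[($\tau$-1)] For every string of length $y$ with $\xi_k\leq y<\xi_1$, replace $J$ by $p^{(a)}(y)-J$.
\item[($\tau$-2)] Give rigging $0$ to the strings of length $\xi_1$ used by $G$.
\end{itemize}

\begin{lem}\label{Lem:tau}
The map $\tau_\xi$ is a bijection from the elements of $\RC(\lambda,\gamma)$ with a singular $\xi$-pattern to those with a zero $\xi$-pattern.
\end{lem}
\pf Clearly $G$ is a zero pattern of $\tau_\xi(\rc)$. A zero pattern $G'\leq G$ uses at each level no more strings of length $\xi_1$ than $G$ does, so it is a singular pattern of $\rc$. Hence $G$ is the smallest zero pattern of $\tau_\xi(\rc)$. The same rule with the roles of zero and singular strings exchanged therefore gives the inverse. \qed\vskip 2mm

Let $\lambda$ and $\mu$ be partitions with $\mu_n>0$. We define
\[
\Theta:\LR(\lambda;\mu,\eta)\longrightarrow\SST_{[n]}(\lambda)_\mu
\]
by recursion on $r$. For $r=1$ it is the inclusion. For $r\geq2$ and $Q\in\LR(\lambda;\mu,\eta)$, put $m=n-\eta_r$.
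\begin{itemize}
\item[($\Theta$-1)] Replace the subtableau $Q|_{[m]}$ by $\Theta(Q|_{[m]})$, and call the result $Q'$.
\item[($\Theta$-2)] Put $\Theta(Q)=\phi^{-1}\tau_{\mu^r}\phi(Q')$. This is defined by Corollary \ref{Cor:ends}(3).
\end{itemize}
In other words, one builds a rigged configuration from $Q$ box by box as usual, and applies $\tau_{\mu^i}$ each time a block $\mu^i$ is complete.

\begin{thm}\label{Thm:Theta}
We have $\Cat(\lambda;\mu,\eta)=\Pat(\lambda;\mu,\eta)$, and $\Theta$ is a bijection from $\LR(\lambda;\mu,\eta)$ onto this set. In particular,
\[
K^\eta_{\lambda\mu}(q)=\sum_{Q\in\LR(\lambda;\mu,\eta)}q^{\charge(\Theta(Q))}.
\]
\end{thm}

We prove this in Section \ref{Sec:proof}.

\begin{ex}\label{Ex:main}{\rm
Let $\mu=(2,2,1,1)$, $\eta=(1,2,1)$ and $\lambda=(4,2)$. We write tableaux row by row. The set $\LR(\lambda;\mu,\eta)$ consists of
\[
Q_1=1122/34,\qquad Q_2=1124/23,
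\]
which have charges $5$ and $4$. The rigged configurations of $Q_1|_{[3]}$ and $Q_2|_{[3]}$ each have one string, of length $1$ and $2$ respectively. Both strings are singular with rigging $1$, and $\tau_{(2,1)}$ changes this rigging to $0$. The resulting tableaux are $1123/2$ and $113/22$. Hence
\[
\Theta(Q_1)=1123/24,\qquad \Theta(Q_2)=1134/22 .
\]
Both have charge $3$, and $K^\eta_{\lambda\mu}(q)=2q^3$.}
\end{ex}

For arbitrary $\lambda,\mu\in\Z_+^n$, we define $\Theta$ after adding $(d^n)$ to both, where $d\geq0$ is least such that $\lambda_n+d\geq0$ and $\mu_n+d>0$. The formula in Theorem \ref{Thm:Theta} remains valid. Put
\[
\F^{\mu,\eta}=\SST_{\A/\B}(\mu^1)\times\cdots\times\SST_{\A/\B}(\mu^r).
\]
For $\mathbf T=(T_1,\dots,T_r)\in\F^{\mu,\eta}$, let $\widehat{\mathbf T}\in\F^n$ be the concatenation of the tuples $\kappa^{-1}(T_i,H^{\mu^i})\in\F^{\eta_i}$. Here $H^{\mu^i}$ is the highest weight element of $\SST_{[\eta_i]}(\mu^i)$. Write $\kappa(\widehat{\mathbf T})=(P_{\mathbf T},Q_{\mathbf T})$.

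Apply Theorem \ref{Thm:KP} to each block. It shows that the tuples $\widehat{\mathbf T}$ are exactly the elements of $\F^n$ of weight $\mu$ killed by every $\widetilde e_j$ with $j$ and $j+1$ in the same block. Applying it once more to $\F^n$, we see that $\mathbf T\mapsto(P_{\mathbf T},Q_{\mathbf T})$ is a bijection
\begin{equation}\label{Eq:RSK}
\F^{\mu,\eta}\longrightarrow\bigsqcup_{\lambda\in\Z_+^n}\SST_{\A/\B}(\lambda)\times\LR(\lambda;\mu,\eta)
\end{equation}
with ${\bf x}_{\A/\B}^{\mathbf T}={\bf x}_{\A/\B}^{P_{\mathbf T}}$. We define the \emph{energy function} on $\F^{\mu,\eta}$ by
\[
\sD_\eta(\mathbf T)=\sD\big(\kappa^{-1}(P_{\mathbf T},\Theta(Q_{\mathbf T}))\big)=-\charge(\Theta(Q_{\mathbf T})).
\]
It depends only on $Q_{\mathbf T}$. If $\eta=(1^n)$, then every $\tau_{\mu^i}$ is the identity, and so $\sD_\eta=\sD$. Thus the following theorem contains \cite[Theorem 4.5]{KP}.

\begin{thm}\label{Thm:gradedchar}
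For all $\A$ and $\B$, every composition $\eta$ of $n$, and every $\mu\in\Z_+^n$, we have
\[
\sum_{\mathbf T\in\F^{\mu,\eta}}q^{-\sD_\eta(\mathbf T)}\,{\bf x}_{\A/\B}^{\mathbf T}
=\sum_{\lambda\in\Z_+^n}K^\eta_{\lambda\mu}(q)\,S^{\A/\B}_\lambda .
\]
\end{thm}
\pf Sum over the right-hand side of \eqref{Eq:RSK}, and use Theorem \ref{Thm:Theta}. \qed

\subsection{Proof of Theorem \ref{Thm:Theta}}\label{Sec:proof}
We first show by induction on $r$ that
\begin{equation}\label{Eq:image}
\Pat(\lambda;\mu,\eta)\subset\Theta(\LR(\lambda;\mu,\eta)).
\end{equation}
For $r=1$ this is Corollary \ref{Cor:ends}(2). Let $r\geq2$, and put $\xi=\mu^r$ and $m=n-\eta_r$. Take $U\in\Pat(\lambda;\mu,\eta)$ and a zero pattern $G$ of $\phi(U)$.

The entries of $G$ in the first $r-1$ blocks are at least $\xi_1$. Replacing the last block of $G$ by the smallest zero $\xi$-pattern of $\phi(U)$ does not increase the number of strings of length $\xi_1$ used at any level. So we may assume that the last block of $G$ is this smallest pattern. Then $\tau_\xi^{-1}$ does not change the strings used by the first $r-1$ blocks of $G$.

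Put $Q'=\phi^{-1}\tau_\xi^{-1}\phi(U)$. Then $\phi(Q')$ has a zero pattern for $\mu^1,\dots,\mu^{r-1}$, and it has a singular $\xi$-pattern. By Corollary \ref{Cor:ends}(1) and induction, $Q'|_{[m]}=\Theta(Q'')$ for some Littlewood--Richardson tableau $Q''$. Let $Q$ be obtained from $Q'$ by replacing $Q'|_{[m]}$ with $Q''$. By Corollary \ref{Cor:ends}(3), we have $Q\in\LR(\lambda;\mu,\eta)$. By construction $\Theta(Q)=U$, which proves \eqref{Eq:image}.

Together with Proposition \ref{Prop:CatPat}, this gives
\[
\Cat(\lambda;\mu,\eta)\subset\Pat(\lambda;\mu,\eta)\subset\Theta(\LR(\lambda;\mu,\eta)).
\]
By Theorem \ref{Thm:BMP} and \eqref{Eq:q=1}, the first set has $|\LR(\lambda;\mu,\eta)|$ elements. Hence both inclusions are equalities and $\Theta$ is injective. The formula for $K^\eta_{\lambda\mu}(q)$ now follows from Theorem \ref{Thm:BMP}. \qed

\subsection{A fermionic formula}
Let $\lambda$ and $\mu$ be partitions with $\mu_n>0$, and let $\nu$ be admissible for $(\lambda,\mu)$. For a $(\mu,\eta)$-pattern $G$, write $G\subset\nu$ if each diagonal $a\geq1$ of $G$ is a submultiset of $\nu^{(a)}$. In that case, let $\overline m^{(a)}_y$ be $m^{(a)}_y$ minus the number of entries $y$ on diagonal $a$. Put $\chi^{(a)}_y=1$ if \eqref{Eq:gap} holds for some cell of diagonal $a$, and $\chi^{(a)}_y=0$ otherwise.

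\begin{cor}\label{Cor:fermionic}
We have
\[
K^\eta_{\lambda\mu}(q)=\sum_{\nu}\ \sum_{G\subset\nu}q^{c(\nu)}\prod_{a,y\geq1}q^{\chi^{(a)}_y\overline m^{(a)}_y}
\begin{bmatrix}p^{(a)}(y)-\chi^{(a)}_y+\overline m^{(a)}_y\\ \overline m^{(a)}_y\end{bmatrix}_q .
\]
Here the Gaussian binomial is $1$ if its lower entry is $0$, and otherwise it is $0$ if its upper entry is less than its lower entry.
\end{cor}
\pf By Theorems \ref{Thm:Theta} and \ref{Thm:KR}(3), the left-hand side counts rigged configurations with a zero pattern, weighted by $c(\nu)$ plus the sum of the riggings. Group them by $\nu$ and by their smallest zero pattern $G$. By Lemma \ref{Lem:min}, the $\overline m^{(a)}_y$ unused strings of level $a$ and length $y$ may then carry any riggings in $[\chi^{(a)}_y,p^{(a)}(y)]$. \qed\vskip 2mm

If all blocks are rectangles, there is only one pattern and every $\chi^{(a)}_y$ vanishes. Deleting the strings of that pattern gives the configurations attached to a sequence of rectangles, and we recover the formula of \cite{KS,KSS}.

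\subsection{Limits of the result}
The dominance of $\mu$ cannot be dropped. The distinctness hypothesis below holds for every $\mu\in n\Z^n$, so up to scaling the dominant chamber is the exact range in which Theorem \ref{Thm:Theta} can hold.

\begin{prop}\label{Prop:dominant}
Suppose that every $\mu^i$ is weakly decreasing, that $\mu\notin\Z_+^n$, and that the entries of $\mu+\rho$ are distinct. Then $K^\eta_{\lambda\mu}(q)$ has a negative coefficient for some $\lambda\in\Z_+^n$.
\end{prop}
\pf Let $\lambda+\rho$ and $\mu^+$ be the decreasing rearrangements of $\mu+\rho$ and $\mu$. Then $K^\eta_{\lambda\mu}(0)=\pm1$. For the Euclidean norm we have $\|\lambda+\rho\|=\|\mu+\rho\|<\|\mu^++\rho\|$. So $\mu$ is not a weight of $\SST_{[n]}(\lambda)$, and $K^\eta_{\lambda\mu}(1)=0$ by \eqref{Eq:q=1}. \qed\vskip 2mm

One might also hope to keep the local formula \eqref{Eq:D}, with suitable $\sH$ and $\varsigma$ for pairs of higher level. This fails as soon as one block is not a rectangle.

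\begin{prop}\label{Prop:nonlocal}
Let $\A=[4]$ be even and $\B=\emptyset$. For pairs of tableaux, let $\varsigma$ be a bijection which exchanges the two shapes and preserves $P$. Let $\sH$ be a function of the recording tableau which satisfies \eqref{Eq:main} for $r=2$. Then $\sH_1+\sH_2+\sH_1\circ\varsigma_2$ does not satisfy \eqref{Eq:main} for the shapes $(2)$, $(2,1)$, $(1)$.
\end{prop}
\pf Here $\kappa$ is the classical RSK correspondence. The three products of two shapes are multiplicity-free, so $\sH$ and $\varsigma$ are forced. The values of $-\sH$ that we need are read off from $K^\eta_{\lambda\mu}(q)$ for two blocks:
\[
\begin{array}{c|cc|cc|cc}
\text{pair of shapes}&\multicolumn{2}{c|}{(2),(2,1)}&\multicolumn{2}{c|}{(2,1),(1)}&\multicolumn{2}{c}{(2),(1)}\\ \hline
\text{shape of }P&(4,1)&(3,2)&(2,2)&(3,1)&(3)&(2,1)\\
-\sH&2&1&1&1&1&0
\end{array}
\]
Take $Q_1$ and $Q_2$ from Example \ref{Ex:main}. Their restrictions to $[3]$ have shapes $(4,1)$ and $(3,2)$, and their restrictions to $[2,4]$ rectify to the shapes $(2,2)$ and $(3,1)$. The map $\varsigma_2$ preserves these rectified shapes and the total shape. For the order $(2),(1),(2,1)$, the Littlewood--Richardson tableaux of shape $(4,2)$ are $1123/34$ and $1133/24$, with rectified shapes $(2,2)$ and $(3,1)$. So these are the images of $Q_1$ and $Q_2$, and their restrictions to $[2]$ have shapes $(3)$ and $(2,1)$. The local formula therefore assigns the degrees $2+1+1=4$ and $1+1+0=2$. It gives $q^4+q^2$, whereas $K^\eta_{\lambda\mu}(q)=2q^3$. \qed\vskip 2mm

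The definition of $\Theta$ makes sense for any sequence of shapes, so it gives a $q$-analogue with non-negative coefficients of the multiplicities in every product \eqref{Eq:tensor}. When the concatenation is not dominant, we do not identify this $q$-analogue with a known family of polynomials.

\end{document}
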